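\documentclass[aps,prl,onecolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Transfer of active motion from medium to probe in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a spherical probe inherit activity in more than two dimensions?
Weak-coupling theory suggests that it cannot. We prove that it can.
For a dilute medium of highly persistent run-and-tumble or active Brownian
particles in any dimension $d\geq2$, we obtain the velocity-dependent friction
and noise without expanding in the coupling. An attractive well, however
shallow and with or without a hard core, makes the friction negative over a
range of speeds. A heavy probe then sustains a speed between $\sqrt{u^2-k^2}$
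and $u$, where $u$ is the propulsion speed and $k<u$ is the largest attractive
force times the mobility. A purely repulsive probe with a steep edge also
becomes self-propelled, in both 2D and 3D.
\end{abstract}
\maketitle

\textit{Introduction.}
A passive body in an active medium feels a friction and a noise that need not
obey any equilibrium constraint \cite{Bechinger,Colloquium}. In 1D, the
friction on a symmetric probe can even be negative \cite{Granek}, which leads
to spontaneous motion \cite{Kim}. Symmetry breaking around spherical probes has
also been reported for a bath of inertial active particles \cite{Shea}.

Pei and Maes \cite{PM} derived the reduced dynamics of a heavy probe at
arbitrary velocity. Its friction and noise are expectation values for one
medium particle in the presence of the probe. By evaluating them numerically,
they found active regimes in a 1D run-and-tumble medium and in a 2D active
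Brownian medium. Their explanation of the 2D case is qualitative, and 3D is not
treated.

Woo, Choi and Rieger \cite{WCR1} then computed the friction and the force
correlations to second order in the coupling. At that order, negative friction
is impossible for run-and-tumble particles in all $d\geq2$, and they conjecture
the same for active Brownian particles in $d\geq3$. They also obtained
higher-order corrections for a soft 2D probe \cite{WCR2}. These expansions
exclude hard cores, and they leave open whether the transfer of activity is a
low-dimensional phenomenon.

In this Letter, we expand in the inverse persistence instead of the coupling.
That yields explicit leading terms for the friction and the noise, for both
media and all $d\geq2$. We find two mechanisms of transfer, capture by an
attractive probe and sliding along a repulsive one. Both work in the cases
where the weak-coupling friction is positive. Complete proofs are in the
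End Matter and the supplemental material (SM).

\textit{Setup and general structure.}
We use the model of Ref.~\cite{PM}, with the mobility set to one, so that
forces are measured as velocities. A probe of mass $M$ and velocity $\mathbf v$
shares a periodic box of side $L$ with $N=nL^d$ mutually noninteracting
particles. Relative to the probe, each of them obeys
\begin{equation}\label{rel}
 \dot{\mathbf r}=\mathbf w+\mathbf F(\mathbf r),\qquad
 \mathbf w=u\mathbf e-\mathbf v ,
\end{equation}
and $M\dot{\mathbf v}$ is minus the sum of the forces $\mathbf F$. For
run-and-tumble particles (RTP), the unit vector $\mathbf e$ is redrawn
uniformly at rate $\alpha$. For active Brownian particles (ABP), it diffuses
with generator $\alpha\Delta$, where $\Delta$ is the Laplacian on the sphere.
The persistence length is $\ell=u/\alpha$. An overbar denotes the uniform
average over $\mathbf e$.

The force is $\mathbf F=\varphi(r/R)\hat{\mathbf r}$, with a fixed profile
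$\varphi$ that vanishes on $[1,\infty)$. Either $\varphi$ is Lipschitz with
$\varphi(0)=0$ (soft probe), or it is locally Lipschitz and tends to $+\infty$
at the origin (hard core).

The friction and the noise intensity along a unit vector $\mathbf a$ are
stationary averages in Eq.~\eqref{rel} at fixed $\mathbf v$ \cite{PM},
\begin{equation}\label{fB}
 \mathbf f=N\langle\mathbf F\rangle_{\mathbf v},\qquad
 B_a=N\int_0^\infty\!\ud t\,\langle F_a(t);F_a(0)\rangle_{\mathbf v}.
\end{equation}
Equivalently, $2B_a$ is the growth rate of the variance of the total impulse
along $\mathbf a$. We write $f=\hat{\mathbf v}\cdot\mathbf f$, and
$B_\parallel,B_\perp$ for $\mathbf a$ parallel and perpendicular to
$\mathbf v$. For $M\to\infty$, averaging \cite{PM,Kurtz} gives
\begin{equation}\label{avg}
 M\dot{\mathbf v}=-\mathbf f(\mathbf v),
\end{equation}
and the $B_a$ set the fluctuations around this motion. The active regimes of
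Ref.~\cite{PM} are those in which $f<0$ on some interval of speeds and $f>0$
beyond it.

Throughout, the \emph{persistent limit} means
\begin{equation}\label{lim}
 R/\ell\to0,\qquad \ell/L\to0,\qquad\text{and, if $d=2$,}\quad
 (R/\ell)\ln(L/\ell)\to0 ,
\end{equation}
at fixed $u$ and $\varphi$. For $d\geq3$ the box may thus be arbitrarily large.
We show in the SM that particles then reach the probe as if they came from an
undisturbed medium. It remains to find the impulse delivered in a single visit.

\textit{Attractive probe.}
Let the strongest attraction be $-\min\varphi=k>0$, attained at $r=\rho R$.
Assume that $\varphi$ is $C^1$ with $\varphi'>0$ on $(\rho,1)$. Nothing more is
required for $r<\rho R$. A force-shifted Lennard-Jones interaction is an
example.

A particle inside $r<\rho R$ cannot leave while its orientation stays in the
cap
\begin{equation}
 C=\{\mathbf e:\ |u\mathbf e-\mathbf v|<k\},
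\end{equation}
which is centered on $\hat{\mathbf v}$. Let $\sigma(s)$ be the cross section
for reaching $r<\rho R$ at constant $\mathbf w$, with $s=|\mathbf w|<k$. It
obeys
\begin{equation}\label{sigma}
 \omega\,(\rho R)^{d-1}\leq\sigma(s)\leq\omega R^{d-1},
\end{equation}
where $\omega$ is the volume of the unit ball in $d-1$ dimensions. With
$\tau_C$ the exit time of the orientation from $C$, define
\begin{equation}\label{green}
 j(\mathbf e)=|\mathbf w|\,\sigma(|\mathbf w|)\,1_C(\mathbf e),\qquad
 \cG g(\mathbf e)=\E_{\mathbf e}\int_0^{\tau_C}g(\mathbf e_t)\,\ud t .
\end{equation}
Our first result is the following.

(T1) In the persistent limit, for RTP and ABP in any $d\geq2$, and uniformly
for speeds in compact subsets of $|u-k|<v<u$,
\begin{equation}\label{T1}
\begin{aligned}
 \mathbf f&=-n\,\overline{j\,\cG\mathbf w}+o(nR^{d-1}u\ell),\\
 B_a&=n\,\overline{j\,\cG(w_a\cG w_a)}+o(nR^{d-1}u\ell^2).
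\end{aligned}
\end{equation}

The potential enters only through $k$ and $\sigma$. The operator $\cG$ is made
explicit in the End Matter. The leading friction is parallel to $\mathbf v$,
with component $f_0=-n\,\overline{j\,\cG w_\parallel}$, and its sign follows
from the identity
\begin{equation}\label{wpar}
 w_\parallel=\frac{u^2-v^2-|\mathbf w|^2}{2v}.
\end{equation}
Take any $0<k<u$. The cap is nonempty for $v>u-k$. For $v^2\leq u^2-k^2$, we
have $w_\parallel>0$ on all of it. At $v=u$, we have $w_\parallel<0$ almost
everywhere. Since $\cG$ preserves positivity and $f_0$ is continuous,
\begin{equation}\label{sign}
 f_0(v)<0\ \text{ for }\ u-k<v\leq\sqrt{u^2-k^2},\qquad
 f_0(v_+)>0\ \text{ for some }\ \sqrt{u^2-k^2}<v_+<u .
\end{equation}
Fix any $v_-\in(u-k,\sqrt{u^2-k^2})$. By (T1), the true friction is negative on
$[v_-,\sqrt{u^2-k^2}]$ and positive at $v_+$ once the ratios in \eqref{lim} are
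small enough. According to \eqref{avg}, a heavy probe launched with a speed in
$[v_-,v_+]$ therefore enters, and then never leaves, the range
\begin{equation}\label{window}
 \sqrt{u^2-k^2}<v<u .
\end{equation}
Activity is transferred in every dimension, however weak the attraction. For
$k=u$, the cap tends to a forward hemisphere as $v\downarrow0$, and $f_0$ is
negative down to arbitrarily small speeds.

The moving probe selects its own passengers: it retains only those particles
that swim along with it. They pull for a time of order $1/\alpha$, whereas
other encounters last about $R/u$. A 1D precursor is regime (R2b) of
Ref.~\cite{PM}, where comoving particles are blocked by a repulsive probe and
opposing ones pass through. Escape of persistent particles at a force threshold
is familiar \cite{Caprini21,Root}, and so is symmetry breaking by
load-dependent detachment of molecular motors \cite{JP,MKL}.

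There is no conflict with Ref.~\cite{WCR1}, because the limits of weak coupling
and of high persistence do not commute. At fixed $v<u$, the capture term is
identically zero for $k<u-v$.

As an example, take 3D RTP and short-ranged adhesion, $\rho\to1$, so that
$\sigma=\pi R^2$ by \eqref{sigma}. With $m=u-v$,
\begin{equation}\label{3d}
 f_0=-\frac{\pi nR^2}{\alpha}\,\frac{k^3-m^3}{12uv^2}
 \left[u^2-v^2-\frac35\,\frac{k^5-m^5}{k^3-m^3}
 +\frac{(k^2-m^2)(2u^2-2v^2-k^2-m^2)}{2[(u+v)^2-k^2]}\right].
\end{equation}
For $k\ll u$, its zero $v^*$ and the transverse noise there are
\begin{equation}\label{weak}
 v^{*2}=u^2-\tfrac35k^2+O(k^4/u^2),\qquad
 B_\perp^*\simeq\frac{\pi nR^2k^5}{20u^2\alpha^2}.
\end{equation}
In the reduced dynamics of Ref.~\cite{PM}, the moving probe is then a 3D active
Brownian particle with speed $v^*$ and rotational diffusivity
$B_\perp^*/(Mv^*)^2$.

\textit{Repulsive probe.}
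We turn to soft probes that cannot stop any particle, with
$F_{\max}=\max|\varphi|<|u-v|$. At constant $\mathbf w$, a particle with impact
parameter $\mathbf b$ delivers the impulse $\mathbf P=-\int\mathbf F\,\ud t$.
Define, for $s=|\mathbf w|$,
\begin{equation}\label{h}
 h(s)=\int\ud^{d-1}b\int\ud t\,|\mathbf F(\mathbf r(t))|^2 .
\end{equation}

(T2) In the persistent limit, for RTP and ABP in any $d\geq2$, and uniformly
for $\mathbf v$ in compact subsets of $|u-v|>F_{\max}$,
\begin{equation}\label{T2}
\begin{aligned}
 \mathbf f&=-n\,\overline{h(|\mathbf w|)\,\hat{\mathbf w}}+o(nR^du),\\
 B_a&=\frac n2\,\overline{|\mathbf w|\int\ud^{d-1}b\;P_a^2}+o(nR^{d+1}u).
\end{aligned}
\end{equation}

Call the leading friction $\mathbf f_1$. It is radial in $\mathbf v$, and for
differentiable $h$,
\begin{equation}\label{gauss}
 \nabla_{\mathbf v}\cdot\mathbf f_1
 =n\,\overline{\left[s^{1-d}\,\frac{\ud}{\ud s}
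 \big(s^{d-1}h(s)\big)\right]_{s=|\mathbf w|}}\;.
\end{equation}
By Gauss's law, $f_1<0$ on all of $0<v<u-F_{\max}$ if $s^{d-1}h(s)$ has a
negative derivative. For $v>u+F_{\max}$, we have $f_1>0$, because $h>0$ and
$w_\parallel<0$ there.

To second order in the coupling, the trajectories in \eqref{h} are straight and
$s^{d-1}h\propto s^{d-2}$. This reproduces the factor $d-2$ in the ballistic
response of Ref.~\cite{WCR1}. At finite coupling, the dependence on $s$ can be
much steeper.

Let the force be repulsive and confined to a shell $(1-\delta)R<r<R$. A
particle whose inward velocity exceeds $F_{\max}$ crosses the shell. A slower
one slides around it, as it would around a hard sphere \cite{dePirey}. We prove
in the End Matter that, as $\delta\to0$,
\begin{equation}\label{shell}
 h(s)\to|S^{d-2}|\,R^d\,s\int_0^{F_{\max}/s}
 (\artanh y-y)\,y\,(1-y^2)^{(d-3)/2}\,\ud y ,
\end{equation}
where $|S^{d-2}|$ is the area of the unit sphere in $d-1$ dimensions. For
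$d=2,3$, the integrand is a power series with nonnegative coefficients that
starts at $y^4$. The limit is thus a positive combination of
$s^{-4},s^{-6},\dots$, and $s^{d-1}h$ has a negative derivative.

Hence, for any $F_{\max}<u$ and any $0<v_1<v_2<u-F_{\max}$, the true friction
is negative on $[v_1,v_2]$ when the edge is steep enough and the ratios in
\eqref{lim} are small enough. It is positive at any given $v_3>u+F_{\max}$. By
\eqref{avg}, a heavy probe launched with a speed in $[v_1,v_3]$ ends up between
$v_2$ and $v_3$. In 3D, the slope of the limiting friction at rest is
$-(4\pi/45)\,nR^3(F_{\max}/u)^5$ for small $F_{\max}/u$.

Here the convergence includes $v=0$, and $B_\parallel$ is bounded below on
$[0,v_2]$. In the reduced dynamics of Ref.~\cite{PM}, the stationary speed
density is $\exp[-M\int_0^v f/B_\parallel]$ to exponential order in $M$. Within
that description, speeds below $v_1$ are therefore exponentially less likely
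than $v_2$.

\textit{Experimental proposal.}
The capture mechanism could be tested with a heavy, weakly adhesive probe among
active granular particles \cite{Caprini24}. A measurement of the pull-off force
gives $k$. The range \eqref{window} then involves no fitting parameter and does
not depend on density or mass. The propulsive force grows in proportion to
$\ell$, which helps to overcome additional drag on the probe. The density
should be low enough that captured particles rarely touch each other.

\textit{Conclusion.}
We have determined the friction and the noise induced by a highly persistent
medium at finite coupling. They show that the transfer of active motion has no
upper critical dimension, and that it occurs in 3D for attractive as well as
for purely repulsive probes.

The results are asymptotic, and we give no numerical threshold for $\ell/R$.
They do not fix the sign of the exact $f'(0)$, so they do not distinguish the
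active regimes (A2a) and (A2b) of Ref.~\cite{PM}. In particular, for weak
attraction the moving state may be only metastable at finite $M$. Thermal
diffusion and the $1/M$ correction to the friction are not treated.

\section{End Matter}

\subsection{Expressions for the capture friction and noise}

For RTP, let $p=\overline{1_C}$. After the first run, there are on average
$p/(1-p)$ further runs in $C$, each with an orientation uniform on $C$.
Therefore,
\begin{equation}\label{GRTP}
 \alpha\,\cG g=g+\frac{\overline{1_Cg}}{1-p}\qquad\text{on }C .
\end{equation}
In 3D, the variable $s=|\mathbf w|$ has distribution $s\,\ud s/(2uv)$ on
$[m,u+v]$. Using \eqref{wpar},
\begin{align*}
 \frac p{1-p}&=\frac{k^2-m^2}{(u+v)^2-k^2},&
 \overline{1_Cw_\parallel}&=p\,\frac{2u^2-2v^2-k^2-m^2}{4v},\\
 \overline{1_Cs}&=\frac{k^3-m^3}{6uv},&
 \overline{1_Cs\,w_\parallel}&=
 \frac{5(u^2-v^2)(k^3-m^3)-3(k^5-m^5)}{60uv^2}.
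\end{align*}
Inserting these into \eqref{T1} gives \eqref{3d}.

By \eqref{sign}, a zero of \eqref{3d} has $u^2-v^2<k^2$, so that $m=O(k^2/u)$.
The last term in the bracket is then $O(k^4/u^2)$, which gives $v^*$ in
\eqref{weak}. Moreover, $\cG w_\perp=w_\perp/\alpha$, and the azimuthal average
of $w_\perp^2$ is $s^2/2$ to leading order. That gives $B_\perp^*$.

For ABP, $\cG g$ solves $\alpha\Delta\cG g=-g$ in $C$ and vanishes on the
boundary. Let $\vartheta$ be the angle between $\mathbf e$ and $\mathbf v$, and
let $\cos\vartheta_0=(u^2+v^2-k^2)/(2uv)$. Since
$w_\parallel=u\cos\vartheta-v$, direct differentiation verifies
\begin{equation}
 \alpha\,\cG w_\parallel=
 \begin{cases}
 u(\cos\vartheta-\cos\vartheta_0)-\frac v2(\vartheta_0^2-\vartheta^2),&d=2,\\[3pt]
 \frac u2(\cos\vartheta-\cos\vartheta_0)
 -v\ln\dfrac{1+\cos\vartheta}{1+\cos\vartheta_0},&d=3.
 \end{cases}
\end{equation}

\subsection{Scattering by a steep repulsive edge}

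The force derives from a potential that vanishes at both ends of a trajectory,
so $\int\mathbf F\cdot\dot{\mathbf r}\,\ud t=0$. By \eqref{rel},
\begin{equation}\label{work}
 \mathbf w\cdot\mathbf P=\int|\mathbf F|^2\,\ud t,\qquad\text{hence}\qquad
 h(s)=s\int\ud^{d-1}b\;\hat{\mathbf w}\cdot\mathbf P .
\end{equation}
Put $R=1$ and $y=-\hat{\mathbf r}\cdot\hat{\mathbf w}$. Then
\begin{equation}
 \dot r=\varphi(r)-sy,\qquad \dot y=-s(1-y^2)/r ,
\end{equation}
with entrance value $y_0=\sqrt{1-b^2}$. Each trajectory spends at most
$2/(s-F_{\max})$ in the unit ball, so $\mathbf P$ is bounded uniformly in
$\delta$. There are two cases.

(1) $y_0<F_{\max}/s$. Since $y$ decreases, the particle never passes the radius
where $\varphi=F_{\max}$. It cannot leave through $r=1$ while $y>0$. It
therefore stays in the shell until $y=0$, which takes a time
$s^{-1}\artanh y_0+O(\delta)$, and it advances by $y_0$ along
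$\hat{\mathbf w}$. Afterwards $\dot r\geq s|y|$ with $|y|$ growing linearly, so
it leaves within a time $O(\sqrt\delta)$. Since
$\mathbf P=\mathbf wt-\Delta\mathbf r$, we get
$\hat{\mathbf w}\cdot\mathbf P=\artanh y_0-y_0+O(\sqrt\delta)$.

(2) $y_0>F_{\max}/s+\eta$, with $\eta>0$ fixed. For small $\delta$, the
particle crosses the shell in a time $O(\delta/\eta)$ and traverses the
interior freely. It arrives at the far side with $y$ reversed and leaves in a
time $O(\delta)$. Thus $\mathbf P=O(\delta/\eta)$.

The remaining impact parameters contribute $O(\eta)$. With
$\ud^{d-1}b=|S^{d-2}|(1-y_0^2)^{(d-3)/2}y_0\,\ud y_0$, we obtain \eqref{shell},
uniformly on compact sets of $s>F_{\max}$. Consequently $\mathbf f_1$ also
converges uniformly, and it suffices to apply \eqref{gauss} to the limit.

\section{Supplemental Material}

We use units $u=\alpha=1$, in which \eqref{lim} reads $R\to0$, $L\to\infty$,
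and $R\ln L\to0$ if $d=2$. The velocity stays in a compact set with $v\neq1$,
so $|\mathbf w|\geq w_0>0$. Constants $c,c'$ are positive, independent of
$R,L,\mathbf v$, and may change from line to line. Every step holds along
arbitrary convergent sequences of velocities, which gives the stated
uniformity.

A \emph{visit} begins when a particle reaches $r=R$ and ends when it next
reaches $r=2R$. Its duration is $\theta$, and it delivers the impulse
\begin{equation}\label{imp}
 \mathbf P=-\int_0^\theta\mathbf F\,\ud t=\int_0^\theta\mathbf w\,\ud t+O(R).
\end{equation}
It ends in an \emph{exit state}, meaning $r=2R$ and
$\mathbf w\cdot\mathbf r\geq0$.

\subsection{I. Arrivals at the probe}

For a free particle, let $\tau$ be the first time with $r\leq R$, and let $Z$
be the state $(\mathbf r,\mathbf e)$ at that time. Let $\nu$ be the entrance
law in which $\mathbf e$ has weight $|\mathbf w|$ and $\mathbf b$ is uniform on
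$b<R$. Set $J=L^{-d}\omega R^{d-1}\,\overline{|\mathbf w|}$.

\textit{Lemma 1.} Uniformly over initial exit states and measurable $g$ with
$|g|\leq1$,
\begin{equation}\label{L1}
 \E\,g(Z)-\nu(g)\to0,\qquad J\,\E[\tau g(Z)]-\nu(g)\to0,\qquad
 J^2\,\E\tau^2\to2 .
\end{equation}

The proof combines the splitting technique \cite{Nummelin} with the usual
argument for hitting rare sets \cite{Aldous}.

\textit{(a) Mixing.} There are a time $t_0$ and a cube $D$ such that, for every
initial orientation, the law of $(\int_0^{t_0}\mathbf e\,\ud t,\mathbf e_{t_0})$
dominates $c$ times the uniform law on $D\times S^{d-1}$.

For RTP, take $t_0=1$ and exactly three tumbles, the first before time
$\varepsilon$ and the last after $1-\varepsilon$. The map
$(t,\mathbf e_1,\mathbf e_2)\mapsto t\mathbf e_1+(1-t)\mathbf e_2$ has full
rank for $0<t<1$ and nonparallel $\mathbf e_1,\mathbf e_2$. So, given the outer
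runs, the two middle runs produce a displacement whose density is bounded below
on a fixed ball. The outer runs shift it by at most $2\varepsilon$, and the
last orientation is uniform.

For ABP, brackets of $\mathbf e\cdot\nabla_{\mathbf r}$ with the rotations of
$\mathbf e$ span all translations. H\"ormander's theorem \cite{Hormander} gives
a smooth transition density for $t>0$. At $t=1$, it is bounded below on a
product of a ball of displacements and two open sets of initial and final
orientations. Add a period $\varepsilon$ before and after. Since the heat
kernel on the sphere is positive, the bound extends to all orientations, while
the displacement shifts by at most $2\varepsilon$.

We can therefore cut time into blocks of length $t_0$ and mark each
independently with probability $c$. In a marked block, the displacement is
uniform on $D-\mathbf vt_0$, independently of the orientations at the block
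ends and of all other displacements. Let $K_t$ count the marked blocks
completed by time $t$.

On the torus, a sum of $K\geq1$ independent uniform variables on a cube has a
density at most $c'(K^{-d/2}+L^{-d})$. For $K\geq L^2$, it is within
$c'e^{-cK/L^2}$ of uniform in total variation. Both bounds follow from its
Fourier series, whose coefficients are products of $K$th powers of
$\sin q/q$. Averaging over the binomial variable $K_t$ has two consequences.
First, on $\{K_t\geq1\}$ the position has density at most
$c'(t^{-d/2}+L^{-d})$. Second, given $\beta\in(0,1/2)$, we can fix $\Gamma$ so
that at time $T=\Gamma L^2$ the state is within $\beta$ of uniform, for every
initial state and all large $L$.

\textit{(b) No early return.} We show that $\Prob(\tau\leq T)\to0$ uniformly
over exit states. A particle at $r\leq R$ stays in $r\leq2R$ for a time
$R/(1+v)$. By the density bound, for fixed $T_1\geq1$,
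\begin{equation*}
 \Prob(T_1\leq\tau\leq T)\leq\Prob(K_{T_1}=0)
 +c'R^{d-1}\int_{T_1}^{T+1}(t^{-d/2}+L^{-d})\,\ud t .
\end{equation*}
The last term vanishes under \eqref{lim}, and the first is small for large
$T_1$. It remains to treat $[0,T_1]$, during which the periodic images are out
of reach.

For ABP and small $t_1$, the vector $\mathbf w$ stays within $w_0/2$ of its
initial value during $[0,t_1]$ with probability close to one. On that event,
$r(t)\geq(4R^2+|\mathbf w(0)|^2t^2)^{1/2}-w_0t/2>R$. During $[t_1,T_1+1]$ the
density is bounded, so the hitting probability is $O(R^{d-1})$.

For RTP, the first run moves away from the probe. Any given tumble occurs in
$r\leq r_1$ with probability at most $2r_1/w_0$, because run times have density
at most one. A run that starts at $r>r_1$ can hit only if $\hat{\mathbf w}$
lies in a cone of half-angle $\arcsin(R/r_1)$. The law of $\hat{\mathbf w}$ has
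no atoms, so by compactness this probability vanishes uniformly as $R\to0$. The
number of runs before $T_1$ has a finite mean. Letting $r_1\to0$ finishes the
step.

\textit{(c) Loss of memory.} Let $\nu_0$ and $\tau_0$ be the law of $Z$ and the
mean of $\tau$ for a uniform initial state. Let $S$ be the supremum of $\E\tau$
over all initial states; it is finite by (a). Let $\tau'_t$ be the first time
after $t+T$ with $r\leq R$, and $Z'_t$ the corresponding state.

Given the past up to time $t$, the law of $Z'_t$ is within $\beta$ of $\nu_0$,
and the mean of $\tau'_t-t-T$ is within $\beta S$ of $\tau_0$. Taking $t=0$
gives $S\leq T+\tau_0+\beta S$. Together with (b), it also gives, for exit
states,
\begin{equation}\label{mem}
 \E\,g(Z)=\nu_0(g)+O(\beta)+o(1),\qquad
 |\E\tau-\tau_0|\leq T+(\beta+o(1))S .
\end{equation}
Next, write $\tau g(Z)=\int_0^\tau g(Z)\,\ud t$ and
$\tau^2/2=\int_0^\tau(\tau-t)\,\ud t$. Replacing $(\tau,Z)$ by $(\tau'_t,Z'_t)$
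in the integrands changes them only for $t\geq\tau-T$. Conditioning at time $t$
therefore yields
\begin{equation}\label{mem2}
 \E[\tau g(Z)]=\nu_0(g)\,\E\tau+O(\beta S+T),\qquad
 \tfrac12\E\tau^2=\tau_0\,\E\tau+O(\beta S^2+TS+T^2).
\end{equation}

\textit{(d) Identification.} Consider a stationary free particle. Its inward
crossings of $r=R$ have rate $J$ and law $\nu$, which is the kinetic flux. Seen
backward from a crossing, the orientation follows the same reversible process
and is nearly constant for a time $O(R)$. For a nontangential crossing, the
backward path thus reaches $r=2R$ without touching $r\leq R$, with probability
tending to one.

Visits consequently begin at rate $J(1-o(1))$ with law $\nu+o(1)$. Each is
preceded by an exit state, and a free visit has mean duration $O(R)$. So
\eqref{mem} applies to this entrance law and to the mean interval between
visits. As $JT\to0$, we find $\nu_0=\nu+O(\beta)+o(1)$ and
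$J\tau_0=1+O(\beta)+o(1)$. Insert these into \eqref{mem} and \eqref{mem2}, and
let $\beta\to0$. This proves Lemma 1.

\subsection{II. From single visits to friction and noise}

Suppose that, for $\lambda=1$ or $\lambda=R$, and from every state in
$r\leq2R$, the time $\theta$ to reach $r=2R$ obeys
\begin{equation}\label{tail}
 \Prob(\theta>t)\leq c'e^{-ct/\lambda}.
\end{equation}
We show that then
\begin{equation}\label{kin}
 \mathbf f=-NJ\,[\E_\nu\mathbf P+o(\lambda)],\qquad
 B_a=\tfrac12NJ\,[\E_\nu P_a^2+o(\lambda^2)].
\end{equation}

By \eqref{imp} and \eqref{tail}, all moments of $\mathbf P/\lambda$ are bounded
uniformly. Cut the trajectory at successive exit states. Cycle $i$ consists of
a free period $\tau_i$ and a visit, and has length $T_i=\tau_i+\theta_i$. By
Lemma 1, the exit states form a Markov chain whose transition laws differ from
each other by at most $\varepsilon=o(1)$ in total variation. The chain thus has
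a unique invariant law, which it approaches at rate $\varepsilon^i$. The
stationary law of \eqref{rel} is then unique too, as needed for \eqref{avg}.

We use the law of large numbers and the variance formula for Markov renewal
processes \cite{Asmussen}. With expectations in the stationary chain, the mean
impulse per unit time is $\bm\psi=\E\mathbf P_0/\E T_0$. The variance of its
component along $\mathbf a$ grows at the rate
\begin{equation}\label{var}
 \frac{\E X_0^2+2\sum_{i\geq1}\E X_0X_i}{\E T_0},\qquad
 X_i=\mathbf a\cdot(\mathbf P_i-\bm\psi T_i).
\end{equation}
Lemma 1 gives $J\,\E T_0\to1$ and $\E\mathbf P_0=\E_\nu\mathbf P+o(\lambda)$,
which proves the first formula in \eqref{kin}.

The same estimates hold given the starting exit state. The conditional mean of
$X_i$ is therefore uniformly $o(\lambda)$, so
$|\E X_0X_i|\leq o(\lambda^2)\varepsilon^{i-1}$. Finally, let
$\bar P=\E_\nu P_a$. Apply the last two limits in \eqref{L1}, with $g(Z)$
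proportional to the mean of $P_a/\lambda$ given $Z$. This gives
\begin{equation*}
 \E X_0^2=\E_\nu P_a^2-2\bar P^2+2\bar P^2+o(\lambda^2).
\end{equation*}
Substitution into \eqref{var} completes \eqref{kin}.

\subsection{III. Visits to an attractive probe}

Here $|1-k|<v<1$. Put $\mathbf x=\mathbf r/R$, $x=|\mathbf x|$ and
$\mathbf F=-\nabla U(\mathbf x)$. The generator is
$R^{-1}(\mathbf w+\mathbf F)\cdot\nabla+\mathsf A$, where $\mathsf A$ acts on
$\mathbf e$. A hard core keeps particles outside a fixed radius, so in either
case we work on a compact set where $\mathbf F$ is Lipschitz.

We first rule out that particles linger where they cannot be bound. The only
danger is a stagnation point on the upstream side of a repulsive core.

\textit{Lemma 2.} For fixed $T_1,\eta>0$,
\begin{equation}\label{L2}
 \E\int_0^{\min(\theta,T_1)}1\{|\mathbf w|\geq k+\eta\}\,\ud t\to0 .
\end{equation}
For ABP, this is uniform over initial states. For RTP, it holds for each fixed
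initial state with $\hat{\mathbf x}\neq-\hat{\mathbf w}$, and it holds
uniformly in $\mathbf x$ when the initial orientation is uniformly distributed.

To prove it, let $\pi$ be any weak limit point of the expected occupation
measures of $(\mathbf x,\mathbf e)$ up to time $\min(\theta,T_1)$. Dynkin's
formula for $\mathbf w\cdot\mathbf x-U(\mathbf x)$ gives
$\E\int|\mathbf w+\mathbf F|^2\ud t=O(R)$. Hence $\pi$ is carried by the zeros
of $\mathbf w+\mathbf F$. There $z=\hat{\mathbf x}\cdot\hat{\mathbf w}$ equals
$\pm1$. A zero with $z=1$ requires an attraction of size $|\mathbf w|$, so it
has $|\mathbf w|\leq k$. It suffices to show that $\pi(z=-1)=0$.

For $0<\varepsilon<1/2$, take the test function
\begin{equation*}
 H=-\varepsilon\,\zeta\big((1+z)/\varepsilon\big)\,\chi(x).
\end{equation*}
Here $\zeta$ is smooth and nonincreasing, with $\zeta(0)=1$, $\zeta'(0)=-1$ and
$\zeta=0$ on $[1,\infty)$. For a hard core, $\chi=1$. Otherwise $\chi$ rises
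smoothly from $0$ near the origin to $1$, within a ball where
$|\mathbf F|\leq w_0/2$.

Along $\mathbf w+\mathbf F$, the variable $z$ increases at rate
$|\mathbf w|(1-z^2)/x$. The radius $x$ does not increase wherever
$\zeta\chi'\neq0$. Thus $(\mathbf w+\mathbf F)\cdot\nabla H\geq0$. Since
$H\leq0$, Dynkin's formula gives in the limit
\begin{equation}\label{dyn}
 \int\mathsf AH\,\ud\pi\leq\limsup\E\,|H(\mathbf x_0,\mathbf e_0)| .
\end{equation}

For ABP, $\mathsf AH=0$ at $z=1$. At $z=-1$, using
$1+z=|\hat{\mathbf x}+\hat{\mathbf w}|^2/2$, we get
$\mathsf AH=|\nabla_{\mathbf e}\hat{\mathbf w}|^2\geq c$, because
$\mathbf e\mapsto\hat{\mathbf w}$ is a diffeomorphism for $v<1$. The right side
of \eqref{dyn} is at most $\varepsilon$.

For RTP, $\mathsf AH=\overline H-H$ with $\overline H=o(\varepsilon)$. This
equals $\varepsilon+o(\varepsilon)$ at $z=-1$ and $o(\varepsilon)$ at $z=1$.
The right side of \eqref{dyn} is $o(\varepsilon)$ for the stated initial
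conditions. In both cases, $\varepsilon\to0$ gives $\pi(z=-1)=0$, which proves
Lemma 2.

\textit{Duration of a visit.} Choose $\eta$ with $k+\eta<1+v$. From any
orientation, with probability at least $c$, the particle spends a time at least
$c$ in $|\mathbf w|\geq k+\eta$ within one time unit. By Lemma 2 and Markov's
inequality, it is unlikely to do so without reaching $x=2$. For RTP, we apply
this after the first tumble. Therefore $\Prob(\theta\leq2)\geq c$ from every
state, and iteration gives \eqref{tail} with $\lambda=1$.

Immediately after $\tau_C$, the orientation almost surely spends a positive
time outside the closure of $C$. Lemma 2, with $\eta$ small, then implies
\begin{equation}\label{upper}
 \theta\leq\tau_C+o(1)\qquad\text{in probability}
\end{equation}
for $\nu$-almost every entrance state. This includes orientations outside the
cap, for which $\tau_C=0$.

\textit{Capture.} Let $|\mathbf w|<k$, and consider the orbit at constant
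$\mathbf w$. It enters $x<\rho$, or escapes, or remains forever in
$\rho\leq x\leq1$. The flow is a gradient flow, so in the last case the orbit
converges to the only zero of $\mathbf w+\mathbf F$ in that shell. This zero is
a hyperbolic saddle, with radial eigenvalue $\varphi'>0$ and transverse
eigenvalues $\varphi/x<0$. Its stable manifold has zero volume, so it
corresponds to a null set of impact parameters.

The first two outcomes occur in a time $O(R)$ and are stable under small
changes of $\mathbf w(t)$. Hence $\sigma$ is continuous, and the random
trajectory has the same outcome with probability tending to one. In $x\geq\rho$
on the upstream side, the force pulls forward and toward the axis. Every orbit
with $b<\rho R$ is therefore captured, which proves \eqref{sigma}.

An escaping particle has $\theta\to0$. A captured one has $\theta\geq\tau_C$,
because at $x=\rho$ its radial velocity is at most $|\mathbf w|-k<0$. With
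\eqref{imp} and \eqref{upper}, we conclude that in probability
\begin{equation*}
 \mathbf P\to1\{\text{captured}\}\int_0^{\tau_C}\mathbf w\,\ud t .
\end{equation*}
By \eqref{tail}, the moments converge as well. The Markov property gives
$\E(\int_0^{\tau_C}w_a\,\ud t)^2=2\cG(w_a\cG w_a)$. Captures with orientation
$\mathbf e$ have the rate density $nj(\mathbf e)$ under $NJ\nu$. So \eqref{kin}
becomes \eqref{T1}, and (T1) is proved.

\subsection{IV. Visits to a penetrable probe}

Now $w_0>F_{\max}$. During a time $t_1=8R/(w_0-F_{\max})$, the vector
$\mathbf w$ stays within $(w_0-F_{\max})/2$ of its initial value with
probability tending to one. On that event, the velocity along the initial
$\hat{\mathbf w}$ is at least $(w_0-F_{\max})/2$, and the particle reaches
$r=2R$ by time $t_1$. Iteration gives \eqref{tail} with $\lambda=R$.

By Gronwall's inequality, $\mathbf P/R$ converges in probability to its value
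at constant $\mathbf w$, and the moments converge by \eqref{tail}. Axial
symmetry and \eqref{work} give
$|\mathbf w|\int\ud^{d-1}b\,\mathbf P=h(|\mathbf w|)\hat{\mathbf w}$. So
\eqref{kin} becomes \eqref{T2}, and (T2) is proved.

\end{document}
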